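\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bet}{\bm\eta}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{The ultraviolet tail of gravitational waves from first-order phase transitions with fluctuation-induced friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the high-frequency gravitational-wave spectrum of a fluctuating scalar field $s$ that gains mass at expanding bubble walls. Lattice simulations have found a slope close to that of the bulk flow model over a finite interval. We treat $s$ as a collisionless gas among walls of constant subluminal speed, keep every reflection and transmission, and assume no thin shell. For any mass jump, we prove that $k^3$ times the spectrum has a finite limit, given by an integral over the surfaces where bubbles meet. For cold transmitted quanta this coefficient is positive and reduces to a one-dimensional integral. The bulk flow model is recovered at the transmission threshold.
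\end{abstract}

\maketitle

\section{Introduction}

A first-order phase transition in the early Universe can leave a gravitational-wave (GW) background within reach of space-based interferometers \cite{LISA}. The peak of the spectrum mainly measures the bubble separation $R_*$. The decline above the peak depends on what carries the released energy, and is therefore used to distinguish between sources.

This decline is best understood for thin walls. The envelope approximation \cite{KT,HK} has a $k^{-1}$ tail, obtained analytically in Ref.~\cite{MM}. In the bulk flow model (BFM) the shells survive collision \cite{JT,Konstandin}, and Konstandin identified a $k^{-3}$ decline, with a fitted exponent of $-2.9$ for slow walls. Thin shells also describe ultrarelativistic walls and the particles accompanying them \cite{Baldes,Strumia}. Sound waves give a $k^{-3}$ tail as well \cite{SSM}, which is tied to discontinuities of the fluid profile \cite{CMPR}. That mechanism requires a short mean free path.

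Less is known when the energy goes into a thick layer of free particles. Their effect on a single wall was studied in Ref.~\cite{LVV}. Jinno, Shakya and van de Vis computed their GW spectrum numerically, allowing each particle one wall crossing and omitting the reflected population \cite{JSV}. They fitted and extrapolated a $k^{-2}$ tail, which is still the slope quoted for this source \cite{Midiri}.

Fluctuations of an additional scalar $s$ can slow the walls of the order parameter $\phi$ \cite{WG}. Chen, Wei and Guo recently simulated GW production in this system \cite{CWG}. For two parameter sets, W and S, the spectrum from $s$ has slopes $-2.98\pm0.10$ and $-2.72\pm0.06$ on $8\le kR_*\le20$. They related this to the BFM by assuming a thin shell with radial gradients. The evolution of the shell after collision was left unspecified, so the comparison does not determine a slope.

Here we derive the tail from the collisionless dynamics of $s$, with prescribed walls and any number of reflections. We show that $(kR_*)^3$ times the spectrum converges to a coefficient fixed by the distribution of quanta at the collision surfaces. The power $-3$ thus needs neither a thin shell nor a fluid, and a $k^{-2}$ tail is excluded in this setting.

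Section~\ref{sec:model} defines the model. Sections~\ref{sec:single} and \ref{sec:multi} treat one bubble and a network of bubbles. The spectrum is given in Sec.~\ref{sec:gw} and discussed in Sec.~\ref{sec:concl}. The proofs are in Appendices~\ref{app:count}--\ref{app:limit}.

\section{Physical model}
\label{sec:model}

The interaction $\lambda_{\phi s}\phi^2s^2/4$ gives $s$ different masses in the two phases. We write $m>0$ for the mass in the false vacuum and $M$ for that in the true vacuum, with
\begin{equation}
\Delta\equiv M^2-m^2=\tfrac12\lambda_{\phi s}\phi_{\rm true}^2>0 .
\end{equation}

Three approximations define the model. First, we neglect self-scattering of $s$. Second, we describe its excitations by classical rays, and its stress by the ensemble mean
\begin{equation}
T_{ij}=\langle\partial_is\,\partial_js\rangle
=\int\frac{d^3p}{(2\pi)^3}\frac{p_ip_j}{E}\,f(t,\bx,\bp).
\end{equation}
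This is intended for GW wavelengths much longer than the wall width and $1/m$. In Ref.~\cite{CWG}, $mR_*\simeq126$, so the fitted interval is $0.06\lesssim k/m\lesssim0.16$.

Third, we prescribe the walls. Bubbles of negligible initial radius appear at $t=0$ and expand at a constant speed $0<v<1$, with $\gamma=(1-v^2)^{-1/2}$. Their centres $\bx_a$ may be any locally finite set with bounded Voronoi cells, such as a periodic configuration. The point $\bx$ is converted at the time
\begin{equation}
\tau(\bx)=\min_a|\bx-\bx_a|/v .
\end{equation}
Cosmic expansion is neglected, and the metric signature is $(-,+,+,+)$.

\section{Initial conditions and single-bubble evolution}
\label{sec:single}

The Gaussian initial state of Ref.~\cite{CWG} has energy $A_s^2E$ in each mode below a cutoff. It corresponds to
\begin{equation}
f(0,\bx,\bp)=A_s^2\,\theta(k_{\rm cut}-|\bp|).
\end{equation}

Rays obey $dX/d\ell=p$, where $X=(t,\bx)$ and $p=(E,\bp)$. The wall of bubble $a$ has unit normal $N=\gamma(v,\bxi)$, where $\bxi=(\bx-\bx_a)/r$ and $r=|\bx-\bx_a|$. An encounter with the wall changes only the normal momentum
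\begin{equation}
q=N\cdot p=\gamma(\bxi\cdot\bp-vE).
\end{equation}
The mass shell conditions give the usual ballistic rule \cite{LVV},
\begin{equation}
q'=\begin{cases}
-q, & -\sqrt\Delta<q<0\quad\text{(reflection)},\\
-\sqrt{q^2-\Delta}, & q<-\sqrt\Delta\quad\text{(entry)},\\
\sqrt{q^2+\Delta}, & q>0\quad\text{(exit)}.
\end{cases}
\end{equation}
In all three cases the kick points outwards and raises the energy:
\begin{equation}
p'=p+\lambda N,\qquad 0<\lambda=q'-q\le2\sqrt\Delta .
\label{eq:kick}
\end{equation}
The function $r-vt$ is convex along a free ray. A ray that leaves an isolated bubble therefore never returns, and has at most two encounters with it.

The disturbed region has a width proportional to the bubble radius, since there is no other length. For W and S, $v=0.460$ and $0.565$, while $\Delta/m^2\simeq5.8$ and $23$. A quantum at rest is then reflected, with speed $2v/(1+v^2)\simeq0.76$ and $0.86$. The reflected layer extends more than half a radius beyond the wall. In the collisionless limit it is not thin at wavelengths shorter than the bubble size.

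\section{Multi-bubble merger and repeated reflections}
\label{sec:multi}

Between approaching walls a quantum can be reflected and accelerated many times. The following result, proved in Appendix~\ref{app:count}, shows that this process terminates.

\begin{lemma}
\label{lem:count}
For rays from the initial state that reach a given bounded region of spacetime, both the energy and the number of preceding encounters are uniformly bounded.
\end{lemma}

Rays that graze a wall, meet it exactly at threshold, or hit an intersection of walls have measure zero. By Liouville's theorem, $f=A_s^2$ on the states reached from the initial data and $f=0$ elsewhere. We denote by $\Gamma$ the set of occupied states $(\bx,\bp)$ arriving at the wall $t=\tau(\bx)$ from either side.

Walls meet on the faces of the Voronoi cells. For a face $F$, write the two centres as $\bar\bx\mp b\,\be$, with $|\be|=1$. Joining $F$ to both centres gives a double pyramid, and these double pyramids fill space. We compute the radiation from the encounters in any finite union $U$ of them, with volume $V$. For a periodic box, $U$ can be one full period. The incoming rays retain their whole history, including encounters outside $U$.

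\section{Gravitational waves}
\label{sec:gw}

\subsection{Source and spectral normalization}

For a unit vector $\bn$, let $A_{ij}=\int d^4X\,e^{ik(t-\bn\cdot\bx)}T_{ij}$. The radiated energy per unit $\ln k$ and solid angle is $Gk^3|A^{\rm TT}|^2/2\pi^2$, where TT denotes the transverse-traceless part \cite{Weinberg}. We divide the GW energy fraction by $(H_*R_*\Omega_{\rm vac})^2$, as in Ref.~\cite{CWG}, and treat the wave vector as continuous:
\begin{equation}
\widetilde\Omega^{(s)}_{\rm gw}(k)
=\frac{3k^3}{16\pi^3R_*^2\rho_{\rm vac}^2V}\int d\bn\,|A^{\rm TT}|^2 .
\label{eq:spectrum}
\end{equation}
Here $R_*^{-3}$ is the bubble density and $\rho_{\rm vac}$ is the released energy density.

One ray contributes $\int d\ell\,p_ip_j\,e^{ik(t-\bn\cdot\bx)}$ to $A_{ij}$. Each free segment integrates to terms at its end points. An encounter therefore contributes its phase factor times $(i/k)[W_{ij}(p')-W_{ij}(p)]$, where
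\begin{equation}
W_{ij}(p)=\frac{p_ip_j}{E-\bn\cdot\bp}.
\end{equation}
This is Weinberg's amplitude for a sudden collision \cite{Weinberg}. The terms at $t=0$ cancel because the initial state is homogeneous. The oscillating term at $t\to\infty$ is not radiation and is dropped, as in the BFM.

The number of encounters in $d^3x\,d^3p/(2\pi)^3$ is $f\,|1-\nabla\tau\cdot\bp/E|=f|q|/(\gamma vE)$. Hence
\begin{align}
A_{ij}&=\frac ik\int_Ud^3x\,K_{ij}(\bx,\bn)\,e^{ik[\tau(\bx)-\bn\cdot\bx]},
\label{eq:wall}\\
K_{ij}&=\frac{A_s^2}{\gamma v}\int\frac{d^3p}{(2\pi)^3E}\,|q|\,
\mathbf 1_\Gamma\,[W_{ij}(p')-W_{ij}(p)],
\label{eq:kernel}
\end{align}
where the two sides of the wall are summed. These equations are exact in the model and include all evolution after collision. They extend the ``sprinkler'' construction of Ref.~\cite{JSV} to arbitrary ray histories. The kernel now depends on position through $\Gamma$, and this dependence is what must be controlled.

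\subsection{Gravitational-wave spectrum}

For a face $F$ and a direction $\bn$, define
\begin{equation}
\begin{gathered}
\mu=\bn\cdot\be,\qquad \bn_\parallel=\bn-\mu\be,\\
c=\sqrt{1-v^2+v^2\mu^2},\qquad
\bx_F(\bn)=\bar\bx+\frac{bv}{c}\,\bn_\parallel .
\end{gathered}
\end{equation}
Set $\Theta_F(\bn)=1$ if $\bx_F(\bn)\in F$, and $\Theta_F=0$ otherwise. Let $K_\pm$ be the limits of $K$ as $\bx_F$ is approached radially from the centres $\bar\bx\mp b\be$, and put
\begin{equation}
S_F(\bn)=\frac{K_+^{\rm TT}}{c-v\mu}+\frac{K_-^{\rm TT}}{c+v\mu}.
\label{eq:S}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $0<v<1$, and let $m$, $\Delta$ and $k_{\rm cut}$ be positive and finite. For every bubble configuration and every $U$, the limits $K_\pm$ exist almost everywhere and are bounded. Moreover,
\begin{equation}
\lim_{k\to\infty}(kR_*)^3\,\widetilde\Omega^{(s)}_{\rm gw}(k)=\mathcal C,
\label{eq:law}
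\end{equation}
where
\begin{equation}
\mathcal C=\frac{3v^4R_*}{4\pi\rho_{\rm vac}^2V}
\sum_Fb^2\int d\bn\,\Theta_F\,\frac{|S_F|^2}{c^4}.
\label{eq:C}
\end{equation}
\end{theorem}

No average over frequency or bubble positions is needed. Since Eq.~\eqref{eq:C} is a sum of squares, the tail is exactly $k^{-3}$ unless $S_F$ vanishes almost everywhere on every face. It can never be shallower.

The proof in Appendices~\ref{app:kernel} and \ref{app:limit} identifies three factors of $1/k$ in the amplitude. One comes from free flight, one from the termination of the walls at a face, and one from stationary phase along that face. The intersection circle of the two walls passes $\bx_F(\bn)$ with speed $1/|\bn_\parallel|\ge1$, which is the Cherenkov condition for emission along $\bn$. Reflections elsewhere affect the tail only by changing the distribution that arrives at this point.

\subsection{Explicit coefficient and relation to the BFM}

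Let $E_{\rm cut}^2=k_{\rm cut}^2+m^2$ and suppose that
\begin{equation}
\gamma(vE_{\rm cut}-k_{\rm cut})>\sqrt\Delta .
\label{eq:single}
\end{equation}
Every quantum then enters at its first encounter. The outgoing energy is largest for $\bp=k_{\rm cut}\bxi$, and that quantum moves radially and falls behind the wall. All outgoing speeds are therefore below $v$, and there is no second encounter. In Eq.~\eqref{eq:kernel}, $\Gamma$ is just the initial momentum ball. Rotational symmetry gives $K^{\rm TT}=\kappa(\bn\cdot\bxi)\,(\xi_i\xi_j)^{\rm TT}$ for a scalar function $\kappa$.

At $\bx_F$ the radial directions are $\bxi_\pm=v\bn_\parallel\pm c\be$. Their components along $\bn$ are $\zeta_\pm=v(1-\mu^2)\pm c\mu$. Their transverse parts are collinear, with lengths $\sqrt{1-\mu^2}\,(c\mp v\mu)$. It follows that
\begin{equation}
|S_F|^2=\frac{(1-\mu^2)^2}{2}
\Big[\sum_\pm(c\mp v\mu)\,\kappa(\zeta_\pm)\Big]^2 .
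\label{eq:radial}
\end{equation}

We can now average the coefficient over Poisson distributed centres. The density of pairs is $16\pi R_*^{-6}b^2db$. The point $\bx_F$ belongs to their face if the ball of radius $b/c$ around it contains no other centre, which has probability $\exp[-4\pi b^3/(3c^3R_*^3)]$. Integration over $b$ gives
\begin{equation}
\langle\mathcal C\rangle=\frac{6a_0v^4}{\rho_{\rm vac}^2}
\int_{-1}^1d\mu\,c\,|S_F|^2,
\label{eq:poisson}
\end{equation}
with $a_0=(3/4\pi)^{2/3}\int_0^\infty x^{2/3}e^{-x}dx\simeq0.3474$.

Consider the cold limit $k_{\rm cut}\to0$ at fixed number density $n_s$. The quanta leave radially with momentum $|\bp'|=\gamma\lambda$ and speed $u<v$, where
\begin{equation}
\lambda=m\gamma v-\sqrt{m^2\gamma^2v^2-\Delta},\qquad
u=\frac{\gamma\lambda}{m+\gamma v\lambda}.
\end{equation}
Then $\kappa=n_s\gamma\lambda u/(1-u\zeta)$. If the quanta absorb all the released energy, $\rho_{\rm vac}=n_s\gamma v\lambda$, so that
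\begin{equation}
\kappa(\zeta)=\frac uv\,\frac{\rho_{\rm vac}}{1-u\zeta}.
\label{eq:coldkernel}
\end{equation}
Combining the two fractions in Eq.~\eqref{eq:radial} gives
\begin{equation}
\begin{gathered}
\sum_\pm\frac{c\mp v\mu}{1-u\zeta_\pm}=\frac{2c(1-uv)}{D},\\
D=1-u^2+u(u+uv^2-2v)(1-\mu^2),
\end{gathered}
\end{equation}
where $D=(1-u\zeta_+)(1-u\zeta_-)>0$. Therefore
\begin{equation}
\langle\mathcal C\rangle=12a_0u^2v^2(1-uv)^2
\int_{-1}^1d\mu\,\frac{(1-\mu^2)^2c^3}{D^2}>0 .
\label{eq:cold}
\end{equation}
The kernel converges uniformly in the cold limit, so the coefficient is also positive for small nonzero $k_{\rm cut}$. The same holds without averaging whenever $U$ contains the face between a bubble and its nearest neighbour. The exponent in Theorem~\ref{thm:main} is thus sharp.

In the BFM each converted volume element launches a stress $\rho_{\rm vac}\xi_i\xi_j\,d^3x$ with velocity $v\bxi$. Its kernel is Eq.~\eqref{eq:coldkernel} with $u=v$. The cold gas therefore reproduces the BFM at every $k$ as it approaches the threshold $\Delta=m^2\gamma^2v^2$, where the quanta stay with the wall. In that case
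\begin{equation}
\langle\mathcal C\rangle_{\rm BFM}=12a_0v^4
\int_{-1}^1\frac{(1-\mu^2)^2\,d\mu}{\sqrt{1-v^2+v^2\mu^2}},
\end{equation}
which is about $4.45\,v^4$ for slow walls. This agrees with the exponent of Ref.~\cite{Konstandin}. For $u<v$ the moving quanta fill the thick shell $ut<r<vt$, and the exponent is unchanged.

\section{Conclusions and discussion}
\label{sec:concl}

We have derived the ultraviolet GW spectrum of a collisionless field that gains mass at subluminal bubble walls. The limit~\eqref{eq:law} holds for every mass jump and includes all reflections. Its coefficient requires only the distribution of quanta at the collision surfaces and contains no oscillatory integral.

The result supplies an asymptotic exponent for the slopes $-2.98$ and $-2.72$ measured in Ref.~\cite{CWG}. It also explains why a thick layer can resemble the BFM: both sources have the form~\eqref{eq:wall}, and both tails come from the faces. The calculation of Ref.~\cite{JSV} uses a different initial state and nucleation history, so our theorem does not apply to it directly. It does suggest that the $k^{-2}$ fit there describes an intermediate range.

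Several questions remain. The sets W and S do not satisfy Eq.~\eqref{eq:single}. For their masses and speeds, Eq.~\eqref{eq:C} holds, but we have neither evaluated it nor proved that it is nonzero. We take $k\to\infty$ at fixed volume and do not determine where the asymptotic regime begins. Finally, the model omits self-scattering, fluctuations of the stress about its mean, and the deformation and slowing of the walls. It therefore does not describe the false vacuum remnants of Ref.~\cite{CWG}, nor the contribution of $\phi$ that dominates their total spectrum at the largest wave numbers.

\appendix

\section{Energy and number of encounters}
\label{app:count}

In the appendices, $C$ denotes positive constants that may depend on the parameters and the bubble configuration near $U$, but not on the ray or on $k$.

Only finitely many bubbles and times $t\le t_2$ can affect a bounded region. There is also a time $t_1>0$ before which no ray can meet two of these bubbles. To prove Lemma~\ref{lem:count}, it suffices to consider finite sequences of encounters in $t_1\le t\le t_2$.

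We use induction on the number $\nu$ of bubbles met, a standard device for billiards with fixed walls \cite{Sinai,BFK}. Divide the sequence into consecutive \emph{blocks}, each ending as soon as all $\nu$ bubbles have been met, and a remainder. The remainder, and each block without its last encounter, involve at most $\nu-1$ bubbles.

\subsection{Bound on the energy}

We claim that the relative rapidity of any two velocities in the sequence is at most $C$, whatever the initial energy. One encounter has $-2p\cdot p'\le4\Delta+2M^2$. This proves the claim for $\nu=1$. For $\nu\ge2$, the induction hypothesis bounds the change of rapidity within a block, so we may assume there are at least three blocks.

Let $H$ be the affine span of the $\nu$ centres and put the origin in $H$. Write $\bp=\bp_H+\bp_\perp$, where the perpendicular space has dimension at most two. For any two of the bubbles, three consecutive blocks contain visits to their cells in the order $a,a',a$. The component of $\bp$ along $\bx_a-\bx_{a'}$ takes both signs there. Every velocity is thus within a bounded rapidity of one for which this component vanishes. The component equals the mass times the hyperbolic sine of the smallest such rapidity. Hence $|\bp_H|\le C$.

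Interpolate each kick linearly at fixed $X$, using a parameter $\sigma$ with $d\sigma=\gamma\,d\lambda/(vt)$. Along this interpolation $m^2\le-p^2\le M^2$. For $P=(E,\bp_\perp)$, Eq.~\eqref{eq:kick} becomes
\begin{equation}
\dot P\equiv dP/d\sigma=(v^2t,\bx_\perp),
\end{equation}
whichever bubble is met. The quantity $\cM^2=-P^2$ lies between $m^2$ and a constant $\cM_{\max}^2$. The angular momentum $L=|\bx_\perp\times\bp_\perp|$ is conserved in both kicks and flights.

The energy is increasing, and the part of the ray with $E\le\gamma\cM_{\max}$ has bounded rapidity. On the remaining part $|\bp_\perp|\ge vE$. During a flight $\sigma$ is constant and
\begin{equation}
\frac{d}{d\ell}(P\cdot\dot P)=|\bp_\perp|^2-v^2E^2\ge0 .
\end{equation}
Consequently $d^2\cM^2/d\sigma^2\le-2\dot P^2$ as a distribution.

Write $E=\cM\cosh y$, and let $\vartheta$ be the polar angle of $\bp_\perp$. Then $|\dot\vartheta|=L/|\bp_\perp|^2$ and
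\begin{equation}
\dot P^2=-\dot\cM^2+\cM^2\dot y^2+L^2/|\bp_\perp|^2 .
\end{equation}
Also $(\dot E/E)^2\le2(\dot\cM/\cM)^2+2\dot y^2$. Together these give
\begin{equation}
\frac{d^2\ln\cM}{d\sigma^2}
\le-\frac{v^4t^2}{2E^2}-\frac{L^2}{\cM^2E^2}
\le-\frac{1+L^2}{CE^2}.
\label{eq:concave}
\end{equation}
Thus $\ln\cM$ is concave, and its total variation is at most $2\ln(\cM_{\max}/m)$.

An interval on which the energy rises from $E_1$ to $E_2\le2E_1$ has a $\sigma$-length comparable to $E_2-E_1$. By Eq.~\eqref{eq:concave}, the variation of $\ln\cM$ on it is at least
\begin{equation}
C^{-1}(1+L^2)(E_2-E_1)^2/E_1^2 .
\end{equation}
The energy can therefore double only a bounded number of times. On each such interval we also have $L(E_2-E_1)\le CE_1$, so $\vartheta$ changes by at most $C/E_1$. For any two momenta on this part of the ray,
\begin{align}
-p_1\cdot p_2={}&E_1E_2-|\bp_{1\perp}||\bp_{2\perp}|\cos(\vartheta_1-\vartheta_2)\nonumber\\
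&-\bp_{1H}\cdot\bp_{2H}
\end{align}
is then bounded. This proves the claim. Since the initial energies are bounded, so are all later ones.

\subsection{Bound on the number of encounters}

The energy gain is $\gamma v\sum\lambda$, so $\sum\lambda\le C$. An entry or exit has $\lambda=\Delta/(|q|+|q'|)\ge1/C$. For any fixed $\epsilon>0$, removing a bounded number of encounters therefore leaves runs of reflections, each with total kick $\Lambda=\sum\lambda\le\epsilon$. We apply the induction on $\nu$ to one run. It suffices to bound its number of blocks.

Choose a block with total kick $\Lambda_0$, and let $\Lambda_-$ and $\Lambda_+$ be the totals before and after it. Extend $N_a=\gamma(v,\bxi_a)$ away from the wall, noting that $r\ge vt_1$ throughout the run. For a fixed momentum $p_0$,
\begin{equation}
\frac{d}{d\ell}(p_0\cdot N_a)=\frac\gamma r\,\bp_{0T}\cdot\bp_T
\ge-\frac{\gamma}{4r}|\bp-\bp_0|^2,
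\label{eq:drift}
\end{equation}
where $T$ denotes the part orthogonal to $\bxi_a$. In particular, $p\cdot N_a$ cannot decrease during a flight. It is positive just after a reflection from $a$, and any kick changes it by at most $C\lambda$.

Let $p_0$ be the momentum just after the block. At that point $p_0\cdot N_a\ge-C\Lambda_0$ for all $\nu$ bubbles. By Eq.~\eqref{eq:drift}, $p_0\cdot N_a\ge-C(\Lambda_0+\Lambda_+^2)$ at all later points of the run. The final momentum $p_f$ lies on the same mass shell as $p_0$, so
\begin{equation}
(p_f-p_0)^2=-2\sum\lambda\,p_0\cdot N
\le C\Lambda_+(\Lambda_0+\Lambda_+^2).
\end{equation}
Speeds are bounded away from one. The left side is therefore at least $(E_f-E_0)^2/C$, and $E_f-E_0=\gamma v\Lambda_+$. For small $\epsilon$ we obtain $\Lambda_+\le C\Lambda_0$.

Now let $p_0$ be the momentum just before the block. Since $p\cdot N_a<0$ just before a reflection from $a$, we have $p_0\cdot N_a\le C(\Lambda_0+\Lambda_-^2)$ at all earlier points. The initial momentum $p_i$ of the run satisfies $(p_0-p_i)^2=2\sum\lambda\,p_0\cdot N$, and hence $\Lambda_-\le C\Lambda_0$.

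Every block thus carries a fraction at least $1/C$ of $\Lambda$. There are at most $C$ blocks, which proves Lemma~\ref{lem:count}.

\section{Regularity of the kernel}
\label{app:kernel}

Parametrize the pyramid with apex $\bx_a=\bar\bx-b\be$ by
\begin{equation}
\bx=\bx_a+z(\be+\bet),\qquad 0<z<b,
\end{equation}
where $\bet\perp\be$ ranges over a bounded polygon. Then $d^3x=z^2dz\,d^2\eta$ and $\tau-\bn\cdot\bx=z\psi-\bn\cdot\bx_a$, with
\begin{equation}
\psi=\frac{\sqrt{1+\eta^2}}{v}-\bn_\parallel\cdot\bet-\mu\ \ge\ \frac1v-1 .
\end{equation}

\begin{lemma}
\label{lem:kernel}
For almost every $\bet$, the bounded kernel $K$ is absolutely continuous in $z$ and has a limit $K_b$ at $z=b$. For some $0<\alpha\le1$, the function $g=(2K+z\partial_zK)/\psi$ and its first two $\bn$ derivatives satisfy
\begin{gather}
|g|\le\frac{C}{b-z},
\label{eq:g1}\\
\int_{b-\delta}^bdz\int d^2\eta\,|g|\le C\delta^\alpha .
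\label{eq:g2}
\end{gather}
After modification on null sets, the components of $g$ and $K_b/\psi$ have at most $C$ monotone pieces on any straight line in $\bet$.
\end{lemma}

The direction $\bxi$ does not depend on $z$. For each side of the wall, Eq.~\eqref{eq:kernel} therefore reads
\begin{equation}
K=\int d^3p\;w(\bet,\bp,\bn)\,\mathbf 1_\Gamma(z,\bet,\bp).
\end{equation}
By Lemma~\ref{lem:count} the momenta are bounded. The weight $w$ and its $\bn$ derivatives are bounded by $C|q|$.

\subsection{Algebraic structure}

A ray with a bounded number of encounters is specified by finitely many polynomial conditions. By the Tarski--Seidenberg theorem, $\Gamma$ is semialgebraic. Its boundary is a finite union of smooth pieces contained in the zero set of a nonzero polynomial $\Pi(z,\bet,\bp)$ \cite{BCR}. Since $z<b$, we may remove all factors of $b-z$ from $\Pi$.

On almost every coordinate line, $\mathbf 1_\Gamma$ changes at most $\deg\Pi$ times. This bounds the perimeter of the occupied momentum region, uniformly for almost every $\bx$. It also bounds the variation of $K$ in $z$, so $K_b$ exists. A change within $b-\delta<z<b$ requires $|\Pi(b,\bet,\bp)|\le C\delta$. In a bounded region, this sublevel set of a nonzero polynomial has volume $O(\delta^\alpha)$. Equation~\eqref{eq:g2} follows once we show below that $\partial_zK$ is a function.

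For the last assertion we use two published results. Volumes of bounded semialgebraic families are polynomials in globally subanalytic functions and their logarithms \cite{CLR}. Thus $K$ is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. Definability is preserved by derivatives and limits, and a definable family of functions of one variable has a uniformly bounded number of monotone pieces \cite{vdDM}.

\subsection{Divergence of neighbouring rays}

It remains to prove Eq.~\eqref{eq:g1}. We adapt the monotone quadratic form used for dispersing billiards \cite{LW}. For neighbouring rays set
\begin{equation}
Q=\delta X\cdot\delta p .
\end{equation}
Since $p\cdot\delta p=0$, shifting $\delta X$ along $p$ does not change $Q$. In flight,
\begin{equation}
dQ/d\ell=\delta p\cdot\delta p\ge(m/E)^2|\delta\bp|^2 .
\end{equation}
At an encounter choose $\delta X$ tangent to the wall. By Eq.~\eqref{eq:kick}, $Q$ increases by
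\begin{equation}
\lambda\,\delta X\cdot\delta N=\lambda\gamma|\delta\bx_T|^2/r\ge0 .
\end{equation}

Suppose that $Q\ge0$ initially and that the last flight has affine length $\ell_*$. At the final wall point $\delta X=(\bxi\cdot\delta\bx/v,\delta\bx)$, so $\ell_*|\delta\bp|^2/C\le Q\le C|\delta\bx||\delta\bp|$. Hence
\begin{equation}
|\delta\bp|\le C|\delta\bx|/\ell_* .
\label{eq:cone}
\end{equation}

Take a point of $\partial\Gamma$ with $q\ne0$ and trace its ray backwards. Regular encounters depend continuously on the state. After finitely many of them, the ray must therefore reach one of the following sets:
\begin{enumerate}
\item[(i)] the surface $t=0$, with $|\bp|=k_{\rm cut}$;
\item[(ii)] an intersection of walls, or a nucleation point;
\item[(iii)] a wall, on its false vacuum side, with $q=0$ or $q=\sqrt\Delta$.
\end{enumerate}
Each set of starting states has dimension at most five. Each has a three-dimensional space of tangent variations with $Q\ge0$. In case (i) take $\delta p=0$, and in case (ii) take $\delta X=0$. In case (iii) take $\delta X$ proportional to $p-qN$, with $p\cdot\delta p=0$ and $N\cdot\delta p=-p\cdot\delta N$. The last condition keeps $q$ fixed and gives $Q=q\,\delta X\cdot\delta N\ge0$.

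By the area formula, the map from starting states to final states has rank five at almost every point of $\partial\Gamma$. The tangent plane there contains a three-dimensional space obeying Eq.~\eqref{eq:cone}. On this space $\delta\bx=0$ implies $\delta\bp=0$, so every $\delta\bx$ occurs. The normal $(\bm\nu_x,\bm\nu_p)$ to $\partial\Gamma$ must then satisfy $|\bm\nu_x|\le C|\bm\nu_p|/\ell_*$. As measures,
\begin{equation}
|\partial_z\mathbf 1_\Gamma|\le\frac C{\ell_*}|\nabla_p\mathbf 1_\Gamma| .
\end{equation}
The momentum perimeter is bounded and $|w|\le C|q|$. Thus $|\partial_zK|\le C\sup(|q|/\ell_*)$, with $q$ evaluated at the final point.

There are three possibilities for the last flight. If it starts at $t=0$, then $\ell_*=r/(vE)$. If it starts outside the open cell of bubble $a$, convexity of the cell gives $\ell_*\ge(b-z)/C$. Otherwise it joins two points of the same wall. In that case $r^2-v^2t^2$ is a quadratic in $\ell$ that vanishes at both ends. Its final derivative gives
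\begin{equation}
(|\bp|^2-v^2E^2)\,\ell_*=2rq/\gamma ,
\end{equation}
so $|q|/\ell_*\le C/r$. In all cases
\begin{equation}
|\partial_zK|\le C\left(\frac1z+\frac1{b-z}\right).
\end{equation}
The same argument applies to the $\bn$ derivatives. This proves Lemma~\ref{lem:kernel}.

\section{The high-frequency limit}
\label{app:limit}

For an amplitude $h(\bet,\bn)$ on the polygon, define
\begin{equation}
B_z[h](\bn)=kz\int d^2\eta\,h\,e^{ikz\psi}.
\end{equation}
Integrating Eq.~\eqref{eq:wall} by parts in $z$ gives, for one pyramid,
\begin{equation}
k^3e^{ik\bn\cdot\bx_a}A_{\rm pyr}=B_b[bK_b/\psi]-\int_0^bdz\,B_z[g].
\label{eq:parts}
\end{equation}

\subsection{Two uniform estimates}

The function $\psi$ is strictly convex in $\bet$. Its minimum is at $\bet_0=v\bn_\parallel/c$, where
\begin{equation}
\psi_0=\frac{c-v\mu}{v},\qquad \sqrt{\det\psi''}=\frac{c^2}{v}.
\label{eq:stationary}
\end{equation}
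Use polar coordinates about $\bet_0$, with radius $\rho$. The function $\rho/\partial_\rho\psi$ and its radial derivative are bounded, uniformly in $\bn$. Integration by parts along each radial line gives
\begin{equation}
|B_z[h]|\le C\Big(\sup|h|+\sup_{\rm lines}{\rm Var}\,h\Big).
\label{eq:sup}
\end{equation}

For the second estimate, introduce the norms
\begin{equation}
\|B\|_\mu^2=\int d\bn\,|\mu||B|^2,\quad
\|h\|^2=\int d^2\eta\,\|h\|^2_{H^2(S^2)} .
\end{equation}
On each hemisphere $|\mu|\,d\bn=d^2n_\parallel$. If $h$ is independent of $\bn$, Plancherel's theorem gives $\|B_z[h]\|_\mu^2\le8\pi^2\int d^2\eta\,|h|^2$. In general, replace the direction in $h$ by an independent $\bn'$ and bound the supremum over $\bn'$ by the Sobolev inequality on the sphere. This yields
\begin{equation}
\|B_z[h]\|_\mu\le C\|h\| .
\label{eq:L2}
\end{equation}

The weight can be removed for bounded functions. Splitting the sphere at $|\mu|=\epsilon$ and optimizing $\epsilon$ gives
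\begin{equation}
\int d\bn\,|B|^2\le C\,\|B\|_\mu\sup|B| .
\label{eq:unweight}
\end{equation}

\subsection{Interior of a cell}

Divide $(0,b)$ into layers $I_j$ defined by $2^{-j-1}<1-z/b<2^{-j}$, with $j\ge0$. Put $Y_j=\int_{I_j}dz\,B_z[g]$. Lemma~\ref{lem:kernel} and Eq.~\eqref{eq:sup} give $|Y_j|\le C$. Equation~\eqref{eq:L2}, the Cauchy--Schwarz inequality, and Eqs.~\eqref{eq:g1} and \eqref{eq:g2} give
\begin{equation}
\|Y_j\|_\mu^2\le C\,2^{-j}\int_{I_j}dz\,\|g\|^2\le C\,2^{-\alpha j}.
\end{equation}
By Eq.~\eqref{eq:unweight}, the $L^2(S^2)$ norm of $Y_j$ is at most $C2^{-\alpha j/4}$. These bounds are summable and independent of $k$.

For fixed $j$, approximate $g$ in the norm $(\int_{I_j}dz\,\|g\|^2)^{1/2}$ by a smooth function of compact support. Its contribution tends to zero as $k\to\infty$, by two integrations by parts in $z$, because $\psi\ge1/v-1$. Equation~\eqref{eq:L2} controls the error uniformly in $k$. Hence $\|Y_j\|_\mu\to0$, and $Y_j\to0$ in $L^2(S^2)$ by Eq.~\eqref{eq:unweight}. Summing over $j$, the last term of Eq.~\eqref{eq:parts} tends to zero in $L^2(S^2)$.

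\subsection{Collision surfaces}

For smooth $h$ of compact support, stationary phase and Eq.~\eqref{eq:stationary} give
\begin{equation}
B_b[h]-\frac{2\pi iv}{c^2}\,h(\bet_0,\bn)\,e^{ikb\psi_0}\to0
\label{eq:phase}
\end{equation}
uniformly in $\bn$. Both terms have weighted norm at most $C\|h\|$. For the second term this holds because $\bn_\parallel\mapsto\bet_0$ is a diffeomorphism of the closed unit disc onto its image. By density, Eq.~\eqref{eq:phase} holds in the weighted norm for $h=bK_b/\psi$, extended by zero. For this $h$ both terms are uniformly bounded, by Lemma~\ref{lem:kernel} and Eq.~\eqref{eq:sup}. The convergence therefore holds in $L^2(S^2)$.

The other pyramid on the same face is obtained by $\be\to-\be$. Both have the total phase $k\Phi_F$, with $\Phi_F=bc/v-\bn\cdot\bar\bx$. Adding all pyramids, we find
\begin{equation}
k^3A^{\rm TT}=2\pi iv^2\sum_F\frac b{c^2}\,\Theta_FS_F\,e^{ik\Phi_F}+o(1)
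\label{eq:amplitude}
\end{equation}
in $L^2(S^2)$.

For distinct faces, $\Phi_F-\Phi_{F'}$ is not constant. If it were, its odd part in $\bn$ would force equal midpoints. Its even part on the circle $\bn\perp\be$ would force parallel axes, and the remaining directions would force $b=b'$. The difference is analytic, so its gradient vanishes only on a null set. All cross terms in the square of Eq.~\eqref{eq:amplitude} then tend to zero by the Riemann--Lebesgue lemma. Substituting the diagonal terms into Eq.~\eqref{eq:spectrum} gives Eq.~\eqref{eq:C} and proves Theorem~\ref{thm:main}.

\end{document}
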